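# Optimal measurement depth for sample-optimal single-copy quantum state tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-copy quantum state tomography (QST) of a rank-$r$ state in dimension $d=2^n$ takes $\Theta(dr^2/\epsilon^2)$ copies, and ancilla-free circuits of depth $O(\log n)$ are known to reach this rate. We determine how much depth is needed. We attain the optimal rate for every rank, without ancillas, in depth $O(\log\log n)$ with all-to-all connectivity and in depth $O((\log n)^{1/D})$ on a $D$-dimensional grid. For nonadaptive protocols with $\epsilon\to0$, we prove that these depths are necessary: on grids for every $r\ge2$, and with all-to-all connectivity for $2\le r\le d^{1-\Omega(1)}$. For full-rank states on a grid, depth $t$ costs $(d^3/\epsilon^2)\exp(n2^{-\Theta(t^D)})$ copies, even with adaptivity.

## 1 Introduction

An $n$-qubit state is a $d\times d$ density matrix $\rho$, where $d=2^n$. QST estimates this matrix from measurements on independently prepared copies. Its main cost is the number $T$ of copies.

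**Definition 1.** A protocol performs *$(\epsilon,\delta)$-QST at rank $r$* if its output satisfies $\Pr(\|\hat\rho-\rho\|_{\rm tr}\ge\epsilon)\le\delta$ for every $\rho$ of rank at most $r$.

With nonadaptive measurements on one copy at a time, the optimal cost is $\Theta(dr^2/\epsilon^2)$ [5, 6, 8]. Cho and Kim [1] showed that local circuits of depth $O(\log n)$ reach this rate up to a factor $\log d$, and reach it exactly at full rank. Zhao [2] then removed the logarithm at the same depth. Cho, Oh and Kim [3] noted that these measurements can be run in depth $O(\log\log n)$, given all-to-all connectivity and $\widetilde O(n)$ ancillas. These results leave open the least depth at which the copies can be measured optimally on their own $n$ qubits.

### 1.1 Contributions

We answer this question with matching bounds. The table gives the ancilla-free depth for $T=O(dr^2/\epsilon^2)$.

| Connectivity | Previous [1, 2] | Sufficient (all $r$) | Necessary (nonadaptive, $\epsilon\to0$) |
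|---|---|---|---|
| One dimension | $O(\log n)$ | $O(\log n)$ | $\Omega(\log n)$, all $r\ge2$ |
| $D$-dimensional grid | $O(\log n)$ | $O((\log n)^{1/D})$ | $\Omega((\log n)^{1/D})$, all $r\ge2$ |
| All-to-all | $O(\log n)$ | $O(\log\log n)$ | $\Omega(\log\log n)$, $2\le r\le d^{1-\Omega(1)}$ |

Neither direction follows from depth bounds for approximate unitary designs. Such designs need not suffice for QST [3], and sample-optimal ensembles need not be designs [1]. Our upper bound therefore controls the shadow channel directly, and our lower bounds cover arbitrary gates and estimators. Appendix A discusses earlier work and credits the ideas we borrow.

## 2 Preliminaries

A *depth-$t$ measurement* applies a unitary $U$ made of $t$ layers of disjoint two-qubit gates, then measures in the computational basis. Single-qubit gates are free. There are no ancillas and no intermediate measurements. Gates act either on arbitrary pairs, or on neighbors in the grid $[\ell]^D$ with $n=\ell^D$. A protocol is *nonadaptive* if its possibly random circuits do not depend on earlier outcomes.

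The *cone* of an output qubit is the set of inputs that can influence it. Each cone has at most $L$ qubits, and each input lies in at most $L$ cones. Here $L=2^t$ in general and $L=(2t+1)^D$ on the grid.

Write $\psi_b=U^\dagger|b\rangle$. The shadow channel [22] of an ensemble of circuits is
$$\mathcal M(X)=\mathbb E_U\sum_b(\psi_b^\dagger X\psi_b)\,\psi_b\psi_b^\dagger .$$
We use $\langle X,Y\rangle=\operatorname{Tr}(X^\dagger Y)$ and $\log=\log_2$. The dimension $D$ is fixed, constants may depend on it, and $n$ is sufficiently large.

## 3 Unitary ensemble

Let $\xi=\lceil2\log n\rceil$. Divide the qubits into patches $Q_1,\dots,Q_m$ as follows.

- With all-to-all connectivity, take patches of between $\xi$ and $2\xi$ qubits.
- On the grid, cut each axis into intervals of length between $\lceil\xi^{1/D}\rceil$ and $2\lceil\xi^{1/D}\rceil$. List the resulting boxes so that consecutive ones share a face.

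Set $Q_0=Q_{m+1}=\emptyset$ and define blocks $B_j=Q_j\cup Q_{j+1}$ for $0\le j\le m$. The measurement unitary has the two-layer form of [9, 1]:
$$U=U_2U_1,\qquad U_1=\bigotimes_{j\text{ odd}}V_j,\qquad U_2=\bigotimes_{j\text{ even}}V_j .$$
The $V_j$ are independent and act on $B_j$. Each alternates Hadamard layers with random diagonal gates (Appendix B). On $k$ qubits it takes $O(k)$ gates and depth $O(\log k)$ with all-to-all connectivity, and depth $O(k^{1/D})$ on our boxes. The ensemble has the following properties (Appendix C).

**Lemma 1.** For every Hermitian $X$, state $\rho$, outcome $b$ and order $q\le4$:

1. $\langle X,\mathcal M(X)\rangle\ge\|X\|_{\rm F}^2/(2d)$;
2. $\mathcal M(\rho)\succeq I/(2d)$;
3. $\|\mathbb E_U(\psi_b\psi_b^\dagger)^{\otimes q}\|_{\rm op}\le2\,q!\,d^{-q}$.

## 4 Sample complexity analyses

**Theorem 1 (Upper bound).** The ensemble of Section 3 has depth $O(\log\log n)$ and $O(n)$ gates with all-to-all connectivity, and depth $O((\log n)^{1/D})$ on the grid. For every $r$ and all $\epsilon,\delta\in(0,1)$, it performs $(\epsilon,\delta)$-QST at rank $r$ with
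$$T=O\!\left(\frac{dr^2}{\epsilon^2}\Big(1+\frac{\log(1/\delta)}{\log d}\Big)\right).$$
Reconstruction takes time polynomial in $d$ and $T$.

*Proof sketch.* Lemma 1 bounds the sixth moments of the observed vectors $\psi_b$. Their empirical covariance therefore converges to $\mathcal M(\rho)$ with no logarithmic loss. Lemma 1(1) converts this into a trace-norm bound for least squares. See Appendix D. ∎

For the lower bounds on the grid, define
$$\mu=\Big\lfloor\frac{\ell}{16t+8}\Big\rfloor^D4^{-(2t+1)^D}.$$
For $1\le t\le\ell/24$, this is $n2^{-\Theta(t^D)}$. Below, $c$ and $\epsilon_0$ are positive constants and $\epsilon\le\epsilon_0$.

**Theorem 2 (Rank $r$).** Every nonadaptive depth-$t$ protocol for $(\epsilon,1/3)$-QST at rank $r$ needs
$$T\ge c\,\frac{dr^2}{\epsilon^2}\min\{1/\epsilon,\ e^{\eta}\}.$$
The exponent $\eta$ is as follows.

(a) For any connectivity, fixed $\gamma\in(0,1)$ and $2\le r\le d^{1-\gamma}$, one may take $\eta=n(\gamma/6)^L/(8L^2)$.

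(b) On the grid, for $\sqrt d<r\le d$, one may take $\eta=\mu/32$.

*Proof sketch.* A shallow circuit leaves a random product state with a concentrated outcome distribution. Mixing in a Haar-random pure state then hides most of the information about small rotations of its support. This gives (a). For (b), we rotate only in directions that all shallow measurement bases nearly miss. See Appendix F. ∎

**Theorem 3 (Full rank).** On the grid, every depth-$t$ protocol for $(\epsilon,1/3)$-QST at rank $d$, adaptive or not, needs
$$T\ge c\,\frac{d^3}{\epsilon^2}\,e^{\mu/16}.$$
Conversely, there is a constant $t_0$ such that, for $t_0\le t\le\ell$, depth $t$ achieves $T=O\big((d^3/\epsilon^2)\exp(n2^{-ct^D})\big)$.

*Proof sketch.* A uniformly random Pauli operator is trivial on a cube of $L$ qubits with probability $4^{-L}$. Under the Pauli spectrum of a depth-$t$ state, this probability is at least doubled. Counting such cubes identifies most Pauli operators as nearly invisible to every depth-$t$ basis. See Appendix G. ∎

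**Corollary.** Let $\epsilon\to0$ as $n\to\infty$. The least depth of a nonadaptive protocol with $T=O(dr^2/\epsilon^2)$ and $\delta=1/3$ is

- $\Theta((\log n)^{1/D})$ on the grid, for all $2\le r\le d$;
- $\Theta(\log\log n)$ with all-to-all connectivity, for $2\le r\le d^{1-\gamma}$.

At $r=d$, the grid statement also holds for constant $\epsilon\le\epsilon_0$ and for adaptive protocols.

*Proof.* Theorem 1 gives the upper bounds. By Theorems 2 and 3, optimal $T$ forces $\eta=O(1)$ or $\mu=O(1)$. Either condition implies $L=\Omega(\log n)$. On the grid, use Theorem 2(a) with $\gamma=1/2$ for $r\le\sqrt d$, and Theorem 2(b) otherwise. ∎

## 5 Discussion

The logarithmic depth of Cho and Kim is optimal in one dimension. It can be reduced polynomially in higher dimensions, and exponentially with all-to-all connectivity.

These results are asymptotic, and the constants in our construction are very large. The circuits of Theorem 1 contain non-Clifford gates. Appendix D gives a Clifford version with the same depth and optimal sample complexity, but its reconstruction time is exponential in $d$.

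Three cases are not settled here: all-to-all connectivity with $r=d^{1-o(1)}$, adaptive protocols below full rank, and constant $\epsilon$ below full rank.

## Appendix A. Related work

**Single-copy measurements.** The rate $dr^2/\epsilon^2$ for unrestricted circuits comes from [5, 6, 8]. The adaptive full-rank lower bound is from [7].

**Shallow measurements.** The closest upper bounds are [1, 2, 3]. The number of measurement settings is reduced in [3, 23]. Our least-squares estimator, and the route from fourth moments to covariance estimation, follow Zhao [2].

**Shallow designs.** The two-layer architecture is from [9]. Designs of doubly logarithmic depth with ancillas appear in [10]. Du, Cheng and Ma [4] construct low-depth designs without ancillas by gluing blocks of diagonal and Hadamard layers. We claim no novelty for the existence of shallow block designs. Appendix B proves the particular error, size and layout bounds that we need. It combines alternating diagonal gates [13], hashing through good codes [14], and accumulate codes [15].

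**Single-qubit measurements.** Acharya et al. [11] prove full-rank lower bounds by perturbing along high-weight Pauli operators. Theorem 3 uses the same strategy, with a set of operators chosen to defeat entangling circuits. For pure states, single-qubit measurements are already nearly optimal [12]. Our conversion from Fisher information to mutual information follows [20].

## Appendix B. Block unitaries

Consider a block of $k$ qubits, with $k$ large, and put $K=2^k$. On the grid, the block is a box of longest side $\lambda$, with qubits ordered along a Hamiltonian path.

Any permutation of the qubits takes two layers of swaps with all-to-all connectivity. On the box it takes $O(\lambda)$ layers [17].

Let $\mathsf S(x)=(x_1,x_1+x_2,\dots,x_1+\dots+x_k)$ on $\mathbb F_2^k$. It can be computed in place as follows [16]:

1. Add each bit $2i-1$ to bit $2i$.
2. Apply $\mathsf S$ recursively to the even positions.
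3. Add each bit $2i$ to bit $2i+1$.

This uses $O(k)$ CNOTs in depth $O(\log k)$. On the box, route the active bits before each recursive call into the sub-box obtained by halving the longest side, rounding up, and undo the routing afterwards. The longest side shrinks by a factor at least $3/2$ every $D$ levels. The total depth is therefore $O(\lambda)$.

For a constant $s$, split a $k$-bit string into $g=\lfloor k/s\rfloor$ *groups* of $s$ consecutive bits, ignoring leftover bits.

**Lemma 2.** There are constants $s,\nu$ and maps $\Lambda_1,\dots,\Lambda_{7\nu}$, each of the form $\pi_3\mathsf S\pi_2\mathsf S\pi_1$ for coordinate permutations $\pi_i$, with the following property. For any nonzero $z_1,\dots,z_7$, some $\Lambda_i$ has a group on which $\Lambda_iz_1,\dots,\Lambda_iz_7$ are all nonzero.

*Proof.* Choose the permutations uniformly, and fix $z$ of weight $w\ge1$. Put $w_-=\lfloor w/2\rfloor$ and $w_+=\lceil w/2\rceil$.

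The string $\mathsf S\pi_1z$ has $w_+$ runs of ones. The input $\pi_1z$ is determined by the run lengths and the positions of its $w_-$ even-numbered ones. So the output weight $H$ satisfies, for $h\le k/8$,
$$\Pr(H\le h)\le\frac{\binom k{w_-}\binom{\lfloor h\rfloor}{w_+}}{\binom kw}=\binom w{w_-}\frac{\binom{\lfloor h\rfloor}{w_+}}{\binom{k-w_-}{w_+}}\le\Big(\frac{8h}k\Big)^{w/2}.$$
The last bound is trivial for larger $h$.

Apply this bound to the second use of $\mathsf S$. Its output has weight at most $k/64$ with probability at most $\mathbb E\,8^{-H/2}\le\mathbb Ee^{-H}$. We have $H\ge w/2$ and
$$\mathbb Ee^{-H}=\int_0^\infty e^{-h}\Pr(H\le h)\,dh\le(8/k)^{w/2}\,\Gamma(w/2+1).$$
Hence this probability is at most $u_w=\min\{(8w/k)^{w/2},e^{-w/2}\}$.

After $\pi_3$, a string of weight above $k/64$ vanishes on at least $g/7$ groups with probability at most $2^g(63/64)^{sg/7}$. For a large constant $s$, this is at most $e^{-c_1k}$ with $c_1>0$.

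Call $z$ *bad* for $\Lambda$ if $\Lambda z$ vanishes on at least $g/7$ groups. This has probability at most $u_w+e^{-c_1k}$. Take an integer $\nu\ge\max\{20,1/c_1\}$. Then
$$\binom kwu_w^\nu\le\Big(\frac{ek}w\Big)^w\Big(\frac{8w}k\Big)^{2w}e^{-8w}\le\Big(\frac w{16k}\Big)^w .$$
Among $7\nu$ independent maps, the expected number of nonzero $z$ that are bad for at least $\nu$ of them is at most
$$\binom{7\nu}{\nu}2^\nu\Big(\sum_{w=1}^k\Big(\frac w{16k}\Big)^w+2^ke^{-k}\Big)=O(1/k).$$
Fix maps for which no such $z$ exists. Any seven nonzero strings then leave a map for which none is bad. Together they vanish on fewer than $g$ of its groups. ∎

Define a random diagonal gate $\Theta$ as follows. For each $i$, apply $\Lambda_i$, apply an independent diagonal gate to each group, and undo $\Lambda_i$. Each group gate has independent uniform eighth roots of unity as its entries, and has constant size.

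For $q\le4$,
$$\mathbb E\,\Theta^{\otimes q}\otimes\bar\Theta^{\otimes q}=P_Z,\tag{1}$$
where $P_Z$ projects onto the basis vectors $|x,y\rangle$ in which the $q$-tuple $y$ is a rearrangement of $x$. Indeed, the phase is $1$ on such vectors. For any other pair, some string has different multiplicities in $x$ and $y$. Lemma 2, applied to its differences with the at most seven other strings, gives a group that isolates it. One independent root of unity then occurs with a nonzero exponent in $[-4,4]$, so the average is zero.

The block unitary $V$ is a product of $80$ independent factors $\Theta\,\mathrm{Had}^{\otimes k}$. It has the size and depth stated in Section 3.

**Lemma 3.** For $q\le4$, the operator $\mathbb E\,V^{\otimes q}\otimes\bar V^{\otimes q}$ is within $K^{-10}$ of its Haar value in operator norm.

*Proof.* The Haar value is the projector $P_0$ onto the span of the vectors $|\sigma\rangle=\sum_x|x,\sigma x\rangle$, for $\sigma\in S_q$. Let $\mathsf H=\mathrm{Had}^{\otimes2qk}$ and $P_X=\mathsf HP_Z\mathsf H$. Both $P_Z$ and $\mathsf H$ fix every $|\sigma\rangle$, so the difference in question is $(P_ZP_X-P_0)^{40}$.

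The norm of $P_ZP_X-P_0$ is the maximum of $|\langle u|\mathsf H|v\rangle|$ over unit vectors $u,v$ in the range of $P_Z-P_0$. Assign each $|x,y\rangle$ in the range of $P_Z$ to one $\sigma$ with $y=\sigma x$. Split $u=\sum_\sigma u_\sigma$ and $v=\sum_\tau v_\tau$ accordingly. Then
$$\langle u_\sigma|\mathsf H|v_\tau\rangle=K^{-q}\sum_{x,x'}\bar u_\sigma(x)\,v_\tau(x')\,(-1)^{x\cdot x'+\sigma x\cdot\tau x'}.$$

If $\sigma\ne\tau$, the bilinear form in the exponent has rank at least $k$ over $\mathbb F_2$. The sign matrix then has norm at most $K^{q-1/2}$, so the term has modulus at most $K^{-1/2}$.

If $\sigma=\tau$, every sign is $+1$. We have $\langle\sigma|u\rangle=0$, and $u_\sigma(x)=u(x,\sigma x)$ except on the at most $6K^{q-1}$ tuples with a repeated entry. Thus $|\sum_xu_\sigma(x)|\le(6K^{q-1})^{1/2}$, and likewise for $v$. The term has modulus at most $6/K$.

Summing gives $\|P_ZP_X-P_0\|_{\rm op}\le720K^{-1/2}\le K^{-1/4}$. ∎

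## Appendix C. Shadow channel

We prove Lemma 1. Write $K_j=2^{|B_j|}\ge n^2$.

**Parts 1 and 2.** For one block, Lemma 3 shows that $\mathbb E\sum_b(V^\dagger|b\rangle\langle b|V)^{\otimes2}$ is within $K^{-19/2}$ of its Haar value in Frobenius norm. The matrix of the block's shadow channel and its unnormalized Choi matrix are both Hermitian rearrangements of this tensor. For Haar unitaries the channel is $X\mapsto(X+\operatorname{Tr}(X)I)/(K+1)$, and both matrices have least eigenvalue $1/(K+1)$. For $V$, both therefore satisfy
$$\lambda_{\min}\ge1/(K+2).\tag{2}$$

The shadow channel $\mathcal M_2$ of the layer $U_2$ is a tensor product of block channels. Its matrix and its Choi matrix thus have least eigenvalue at least $\prod_{j\text{ even}}(K_j+2)^{-1}\ge1/(2d)$. These two bounds give parts 1 and 2 for $\mathcal M_2$. They pass to $\mathcal M$ because
$$\mathcal M(X)=\mathbb E\,U_1^\dagger\mathcal M_2(U_1XU_1^\dagger)U_1 .$$

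**Part 3.** We first compare each block with a Haar block, as in [18]. By Schur orthogonality, the nonzero eigenvalues of the unnormalized Choi matrix of the $q$-fold Haar twirl are at least $K^{-q}$. The Choi matrix of the twirl by $V^\dagger$ is supported in the same subspace. By Lemma 3, it differs by at most $K^{q-10}$ in norm. Hence that twirl is at most $1+1/K$ times the Haar twirl in the completely positive order. Replacing all blocks by Haar blocks costs a factor $1+O(1/n)$.

An even Haar block maps its part of $|b\rangle\langle b|^{\otimes q}$ to $\sum_{\sigma\in S_q}\sigma$ times a positive coefficient at most $K_j^{-q}$. Here $\sigma$ permutes the $q$ copies. An odd Haar block acts as
$$X\mapsto\sum_{\pi,\sigma}(G_j^{-1})_{\pi\sigma}\,K_j^{-q}\operatorname{Tr}(\sigma^{-1}X)\,\pi,\qquad(G_j)_{\pi\sigma}=K_j^{-q}\operatorname{Tr}(\pi^{-1}\sigma).$$
The matrix $G_j$ has unit diagonal and off-diagonal entries at most $1/K_j$. So the absolute column sums of $G_j^{-1}$ are at most $(1-24/K_j)^{-1}$.

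Permutation operators have norm one. The triangle inequality therefore gives
$$\|\mathbb E(\psi_b\psi_b^\dagger)^{\otimes q}\|_{\rm op}\le\big(1+O(1/n)\big)\,d^{-q}\sum_{\sigma_0,\dots,\sigma_m}\prod_{j=1}^m2^{-q|Q_j|}\operatorname{Tr}_{Q_j}(\sigma_j^{-1}\sigma_{j-1}).$$
Each factor equals $1$ if $\sigma_{j-1}=\sigma_j$ and is at most $n^{-2}$ otherwise. The sum is thus at most $q!\,(1+24/n^2)^m$. ∎

## Appendix D. Proof of Theorem 1

**Fact 1** (Tikhomirov [19, Corollary 2], with $p=6$). Let $X\in\mathbb R^h$ be centered with identity covariance. Suppose $\mathbb E|\langle X,v\rangle|^6\le B$ for all unit $v$. For $T\ge2h$ independent copies, with probability at least $1-1/h$,
$$\Big\|\frac1T\sum_iX_iX_i^{\mathsf T}-I\Big\|_{\rm op}\le C\Big(\frac{\max_i\|X_i\|^2}T+B^{1/3}\sqrt{h/T}\Big).$$

Measure each copy with a fresh circuit. Let $Y$ be the average of the observed projectors $\psi_b\psi_b^\dagger$, so that $\mathbb EY=\mathcal M(\rho)$.

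Put $X=\sqrt d\,e^{i\theta}\psi_b$, with an independent uniform phase $\theta$. For unit $v$, Lemma 1(3) gives
$$\mathbb E|v^\dagger X|^6=d^3\sum_b\operatorname{Tr}\big[((vv^\dagger)^{\otimes3}\otimes\rho)\,\mathbb E(\psi_b\psi_b^\dagger)^{\otimes4}\big]\le48 .$$
With Lemma 1(2), this yields $I/2\preceq\mathbb EXX^\dagger\preceq4I$.

As a vector in $\mathbb R^{2d}$, $X$ is centered, has squared norm $d$, and has covariance between $I/4$ and $2I$. Apply Fact 1 after whitening. Since $|v^\dagger X|^2$ is a sum of two squared real projections, for $T\ge4d$ we obtain
$$d\,\|Y-\mathcal M(\rho)\|_{\rm op}\le C'\sqrt{d/T}\tag{3}$$
with probability at least $1-1/(2d)$.

Let $\hat\rho$ minimize $\tfrac12\langle\sigma,\mathcal M(\sigma)\rangle-\langle\sigma,Y\rangle$ over states $\sigma$, and put $\Delta=\hat\rho-\rho$. Comparing the objective at $\hat\rho$ and $\rho$ gives
$$\langle\Delta,\mathcal M(\Delta)\rangle\le2\|\Delta\|_{\rm tr}\|Y-\mathcal M(\rho)\|_{\rm op}.$$
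The matrix $\Delta$ is traceless and has at most $r$ negative eigenvalues. By Lemma 1(1),
$$\|\Delta\|_{\rm tr}^2\le4r\|\Delta\|_{\rm F}^2\le8rd\,\langle\Delta,\mathcal M(\Delta)\rangle.\tag{4}$$
Together with (3), these give $\|\Delta\|_{\rm tr}\le16C'r\sqrt{d/T}$. So $O(dr^2/\epsilon^2)$ copies give error below $\epsilon/3$, except with probability $1/(2d)$.

Repeat this on $R$ independent batches. Output an estimate that lies within $2\epsilon/3$ of more than half of the estimates. This succeeds unless at least half of the batches fail, which has probability at most $(2/d)^{R/2}$. Taking $R=\lceil2\log(1/\delta)/\log(d/2)\rceil$ proves the sample bound. Appendix H treats the runtime. ∎

**Clifford version.** Replace each group gate by a uniformly random diagonal Clifford gate. Equation (1) still holds for $q\le3$, as follows.

On the isolating group, let $f\ne0$ be the difference of the multiplicity functions of $x$ and $y$. A nonzero average requires $\sum_zf(z)z_i\equiv0\pmod4$ and $\sum_zf(z)z_iz_j\equiv0\pmod2$ for all $i,j$. Since $\sum_zf(z)=0$, the word $f\bmod2$ lies in the dual of the second-order Reed–Muller code. That dual has distance $8$, while $f$ has support at most $6$, so $f$ is even. Then $f$ equals $2$ at one string and $-2$ at another, which violates the condition modulo $4$.

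Lemma 1 therefore holds for $q\le3$, and $\mathbb E|v^\dagger X|^4\le12$. Take a $1/4$-net of at most $9^{2d}$ unit vectors $v$. Median of means estimates every $d\,v^\dagger\mathcal M(\rho)v$ within $\zeta=O(\sqrt{(d+\log(1/\delta))/T})$, with probability $1-\delta$. Any state consistent with these estimates satisfies $d\|\mathcal M(\Delta)\|_{\rm op}\le4\zeta$. By (4), $\|\Delta\|_{\rm tr}\le32r\zeta$. Hence $T=O(r^2(d+\log(1/\delta))/\epsilon^2)$ suffices.

## Appendix E. Tools for the lower bounds

For a smooth family of states $\rho_\theta$ with $\theta\in\mathbb R^N$, write
$$p_b=\psi_b^\dagger\rho_\theta\psi_b,\qquad\mathcal J(U,\theta)=\sum_b\|\nabla_\theta p_b\|^2/p_b .$$

**Lemma 4.** Let $N\ge14$. Let $\theta$ be $\mathcal N(0,s^2I_N)$ conditioned on a convex set of probability at least $1/2$. Suppose that, on this set, $\|\rho_\theta-\rho_{\theta'}\|_{\rm tr}\le2\epsilon$ implies $\|\theta-\theta'\|^2\le s^2N/8$. Then any $(\epsilon,1/3)$-QST protocol for this family, possibly adaptive, satisfies
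$$\sum_{i=1}^T\mathbb E\,\mathcal J(U_i,\theta)\ge\frac N{2s^2}.$$

*Proof.* A ball of squared radius $s^2N/8$ has Gaussian mass at most $(e/8)^{N/2}\le e^{-N/2}$. So any fixed output is accurate on a set of prior mass at most $2e^{-N/2}$. By Fano's inequality, the mutual information between $\theta$ and the transcript is at least $\tfrac23(N/2-\ln2)-\ln2\ge N/4$.

A Gaussian conditioned on a convex set satisfies the logarithmic Sobolev inequality [21]
$$\operatorname{Ent}(f)\le\tfrac{s^2}2\,\mathbb E\big[\|\nabla f\|^2/f\big].$$
Condition on the protocol's random seed, apply this to the likelihood of each transcript, and sum. The mutual information is then at most $s^2/2$ times the expected squared norm of the score. The increments of the score are martingale differences, so that expectation equals $\sum_i\mathbb E\mathcal J(U_i,\theta)$. ∎

We also use two standard facts. A real $d\times a$ matrix of independent $\mathcal N(0,s^2)$ entries has expected operator norm at most $s(\sqrt d+\sqrt a)$ [24]. By Jensen's inequality, orthogonal projection onto a subspace cannot increase the expected norm of an isotropic Gaussian.

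The next lemma concerns the grid. Let $S$ be a set of qubits containing the slab $\{x_1\le\ell/4\}$, and let $J$ be its complement. Put $a=2^{|S|}$ and $A=|0\rangle_J\otimes I_S$. The matrices $E_{x,P}=(|x\rangle_J\otimes P)/\sqrt a$, with $P$ a Pauli operator on $S$, form an orthonormal basis of $\mathbb C^{d\times a}$.

**Lemma 5.** There is a set $\mathcal V$ of at least $3a^2/4$ nonidentity Pauli operators on $S$ such that every depth-$t$ basis vector $\psi=U^\dagger|b\rangle$ satisfies
$$\sum_x\sum_{P\in\mathcal V}|\langle E_{x,P},\psi\psi^\dagger A\rangle|^2\le e^{1-\mu/16}\|A^\dagger\psi\|^2 .$$

*Proof.* If $\mu<16$, take all nonidentity operators. Otherwise, place $\lfloor\ell/(16t+8)\rfloor^D$ cubes of side $2t+1$ in the slab. They fit at distance more than $2t$ from each other and from $J$. Each contains $L$ qubits.

Let $\mathcal V$ consist of the operators that are trivial on at most $3\mu/2$ cubes. This excludes the identity. For a uniformly random Pauli operator, the count is binomial with mean $\mu$. Chebyshev's inequality gives $|\mathcal V|\ge3a^2/4$.

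Assume $A^\dagger\psi\ne0$ and put $\phi=A^\dagger\psi/\|A^\dagger\psi\|$. The numbers $|\langle E_{x,P},\psi\phi^\dagger\rangle|^2$ form a probability distribution. For a union $R$ of cubes, the probability that $P$ is trivial on $R$ is
$$2^{-|R|}\|\operatorname{Tr}_R\psi\phi^\dagger\|_{\rm F}^2=2^{-|R|}\operatorname{Tr}(\psi_R\phi_R),$$
where subscripts denote reduced states.

The cubes and $J$ have disjoint $t$-neighborhoods, so their joint reduced state under $\psi$ is a product. Hence $\phi_R=\psi_R$, and the probability factorizes over cubes. The events for different cubes are therefore independent.

If $i$ is the center of a cube $C$, then $U^\dagger Z_iU$ is a traceless Hermitian unitary supported on $C$, with $\psi$ as an eigenvector. Thus $\psi_C$ has rank at most $2^{L-1}$, and $2^{-L}\operatorname{Tr}\psi_C^2\ge2\cdot4^{-L}$. The count of trivial cubes dominates a binomial of mean $2\mu$. By the Chernoff bound, it is at most $3\mu/2$ with probability at most $e^{-\mu/16}$. ∎

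## Appendix F. Proof of Theorem 2

**Lemma 6.** Let $1\le a\le\min\{r-1,d/2\}$, and let $A:\mathbb C^a\to\mathbb C^d$ be an isometry. Let $\Pi$ project onto a complex subspace of $\{W\in\mathbb C^{d\times a}:A^\dagger W=0\}$ of real dimension $N\ge da/2$. The pair $(A,\Pi)$ may be random. Define
$$\kappa_U=\frac1{\sqrt{da}}\sum_b\|\Pi(\psi_b\psi_b^\dagger A)\|_{\rm F}.$$
If $\mathbb E\kappa_U\le\kappa$ for every allowed $U$, then a nonadaptive $(\epsilon,1/3)$-QST protocol at rank $r$ needs
$$T=\Omega\Big(\frac{da^2}{\epsilon^2(\kappa+\epsilon)}\Big).$$

*Proof.* Set $\alpha=2^{15}\epsilon\le1/3$ and $s=\alpha/(8\sqrt d)$. Take $W$ Gaussian in the range of $\Pi$, with variance $s^2$ per real coordinate. Since $\mathbb E\|W\|_{\rm op}\le4s\sqrt d$, the convex event $\|W\|_{\rm op}\le\alpha$ has probability at least $1/2$. Condition on it.

For an independent Haar-random unit vector $w$, define
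$$\rho_W=\frac{(A+W)(A+W)^\dagger}{2Z}+\frac{ww^\dagger}2,\qquad Z=a+\|W\|_{\rm F}^2 .$$
This is a state of rank at most $r$.

*Separation.* Put $\widetilde W=aW/Z$. The block $(I-AA^\dagger)\rho_WA$ equals $\widetilde W/(2a)$ plus a term independent of $W$. On the convex set $\|W\|_{\rm F}^2\le a/9$, the map $W\mapsto\widetilde W$ has a symmetric Jacobian with eigenvalues at least $1/2$. Using $\|X\|_{\rm tr}\ge\|X\|_{\rm F}^2/\|X\|_{\rm op}$, we get
$$\|\rho_W-\rho_{W'}\|_{\rm tr}\ge\frac{\|\widetilde W-\widetilde W'\|_{\rm F}^2}{4a\alpha}\ge\frac{\|W-W'\|_{\rm F}^2}{16a\alpha}.$$
Since $32a\alpha\epsilon=a\alpha^2/1024\le s^2N/8$, Lemma 4 applies for each fixed $(A,\Pi,w)$.

*Fisher information.* Write $p_b=(f_b+|w^\dagger\psi_b|^2)/2$, where $f_b=\|(A+W)^\dagger\psi_b\|^2/Z$ is a probability distribution. Its gradient is
$$\nabla f_b=\frac2Z\Big[\Pi\big(\psi_b\psi_b^\dagger(A+W)\big)-f_bW\Big].$$
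Using $\|W\|_{\rm F}\le\sqrt Z$ and $\sum_b\|W^\dagger\psi_b\|\le\sqrt{da}\,\alpha$, we obtain
$$\|\nabla f_b\|\le4\sqrt{f_b/a},\qquad\sum_b\|\nabla f_b\|\le2\sqrt{d/a}\,(\kappa_U+2\alpha).$$
Also $p_b\ge\sqrt{f_b}\,|w^\dagger\psi_b|$, so
$$\mathcal J(U,W)\le\sum_b\frac{\|\nabla f_b\|}{\sqrt a\,|w^\dagger\psi_b|}.$$

The variable $|w^\dagger\psi_b|^2$ has law $\mathrm{Beta}(1,d-1)$, which gives $\mathbb E|w^\dagger\psi_b|^{-1}\le\sqrt{\pi d}$. By nonadaptivity, each $U_i$ is independent of $(A,\Pi,w,W)$. Thus $\mathbb E\mathcal J(U_i,W)\le4(d/a)(\kappa+2\alpha)$. Averaging Lemma 4 over $(A,\Pi,w)$ yields
$$4T(d/a)(\kappa+2\alpha)\ge16d^2a/\alpha^2 .\qquad∎$$

**Part (a).** Take $a=r-1$, and let $\Pi$ project onto all $W$ with $A^\dagger W=0$. For a state $\omega$, define the concave function
$$\mathcal B_U(\omega)=\sum_b\sqrt{\psi_b^\dagger\omega\psi_b/d}.$$
Then $\kappa_U\le\mathcal B_U(AA^\dagger/a)$.

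Mark each qubit independently with probability $\gamma/2$. Put each marked qubit in a uniformly random one of the six Pauli eigenstates, and leave the others maximally mixed. Call this product state $\omega$.

Fix $U$. Greedily choose at least $n/L^2$ outputs with disjoint cones. For each, write $U^\dagger Z_iU=\sum_Po_PP$, where $\sum_Po_P^2=1$, and put $z_i=\operatorname{Tr}(\omega U^\dagger Z_iU)$. The $z_i$ are independent. Cross terms vanish on averaging, so
$$\mathbb Ez_i^2=\sum_Po_P^2(\gamma/6)^{|P|}\ge(\gamma/6)^L,$$
where $|P|$ is the weight of $P$.

Given $\omega$, the chosen output bits are independent with biases $z_i$. By Cauchy–Schwarz, discarding the other bits can only increase the affinity with the uniform distribution. Therefore
$$\mathbb E\mathcal B_U(\omega)\le\prod_i\mathbb E\,\frac{\sqrt{1+z_i}+\sqrt{1-z_i}}2\le\prod_i\big(1-\mathbb Ez_i^2/8\big)\le e^{-\eta}.$$

Now condition on at most $\gamma n$ qubits being marked, an event of probability at least $1/2$. The unmarked qubits then span dimension at least $d^{1-\gamma}\ge a$. Let $A$ map onto the marked product state tensored with a Haar-random $a$-dimensional subspace of the unmarked qubits. Averaging $AA^\dagger/a$ over that subspace gives $\omega$. By concavity, $\mathbb E\kappa_U\le2e^{-\eta}$, and Lemma 6 applies.

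**Part (b).** Let $a$ be the largest power of two not exceeding $\min\{r-1,d/2\}$. Then $a\ge r/4$ and $\log a\ge n/4$. Let $S$ be the first $\log a$ qubits in lexicographic order, so that $S$ contains the slab.

Take $A$ and $\mathcal V$ from Lemma 5. Let $\Pi$ project onto the span of the $E_{x,P}$ with $x\ne0$ and $P\in\mathcal V$. Its real dimension is $2(d/a-1)|\mathcal V|\ge da/2$. Since $\sum_b\|A^\dagger\psi_b\|\le\sqrt{da}$, Lemma 5 gives $\kappa_U\le e^{1/2-\mu/32}$. Lemma 6 applies again. ∎

## Appendix G. Proof of Theorem 3

**Lower bound.** Take $\mathcal V$ from Lemma 5 with $J=\emptyset$, so that $N=|\mathcal V|\ge d^2/2$. Define
$$\rho_\theta=\frac{I+G}d,\qquad G=\sum_{P\in\mathcal V}\theta_PP,\qquad\alpha=2^{12}\epsilon\le\tfrac12,\qquad s=\frac\alpha{8d}.$$
For $\theta\sim\mathcal N(0,s^2I_N)$, the matrix $G$ is a projection of a complex Gaussian matrix with variance $s^2d$ per real coordinate. So $\mathbb E\|G\|_{\rm op}\le4sd$. Condition on $\|G\|_{\rm op}\le\alpha$, which has probability at least $1/2$.

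On this set, $\rho_\theta$ is a state and $\|\rho_\theta-\rho_{\theta'}\|_{\rm tr}\ge\|\theta-\theta'\|^2/(2\alpha)$. Since $4\alpha\epsilon\le s^2N/8$, Lemma 4 applies.

For every depth-$t$ circuit and every such $\theta$, we have $p_b\ge1/(2d)$. Lemma 5 then gives
$$\mathcal J(U,\theta)\le\frac2d\sum_b\sum_{P\in\mathcal V}(\psi_b^\dagger P\psi_b)^2\le2d\,e^{1-\mu/16}.$$
This bound is pointwise, so it covers adaptive choices of $U$. Lemma 4 yields $T\ge8d^3e^{\mu/16-1}/\alpha^2$.

**Upper bound.** Partition the grid into boxes of side $\Theta(t)$, small enough that the block unitary of Appendix B has depth at most $t$. Each box has at least $k=\Omega(t^D)$ qubits, and $k$ is large enough for that appendix when $t\ge t_0$. Apply one layer of independent block unitaries.

By (2), the least eigenvalue of $\mathcal M$ is at least $d^{-1}\exp(-n2^{-k}/2)$. The empirical average $Y$ satisfies $\mathbb E\|Y-\mathcal M(\rho)\|_{\rm F}^2\le1/T$. Therefore
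$$\mathbb E\|\mathcal M^{-1}(Y)-\rho\|_{\rm tr}^2\le d^3\exp(n2^{-k})/T .$$
Markov's inequality completes the proof. ∎

## Appendix H. Runtime analyses

Random maps in Lemma 2 succeed with probability $1-O(1/k)$. They can be verified in time $2^{O(k)}=\mathrm{poly}(n)$, and they are chosen only once.

The second moments of each block are given exactly by $(P_ZP_X)^{40}$, so $\mathcal M$ can be computed in time $\mathrm{poly}(d)$. Forming $Y$ takes time $T\,\mathrm{poly}(d)$.

The eigenvalues of $\mathcal M$ lie in $[1/(2d),1]$. Projected gradient descent therefore approximates the least-squares state to trace-norm error $O(\epsilon)$ in $O(d\log(d/\epsilon))$ iterations, each of cost $\mathrm{poly}(d)$.
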